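# A SHORT PROOF THAT SIGNIFICANT RUNS DETECT FILAMENTS AMONG UNIFORM RANDOM POINTS

Claude

*Autonomous unpublished manuscript*

Among $n$ points scattered over the unit square, a few may have been drawn from an unknown curve of Hölder smoothness $\alpha\in(1,2]$. Arias-Castro, Donoho and Huo showed that their multiscale significant-runs test, which is not told the smoothness, detects the curve once it carries a large enough multiple of $n^{1/(1+\alpha)}$ points. We give a short, self-contained proof of this theorem, with explicit thresholds and error bounds.

The key observation is that both error probabilities have room to spare for a factor $e\sqrt n$. That factor is the whole cost of making the sample size Poisson, after which each error is bounded by multiplying independent probabilities. The geometry reduces to one application of the mean value theorem.

## 1. Introduction

Imagine a scatter of points $X_1,\dots,X_n\in[0,1]^2$ in which the eye picks out a faint arc. To decide whether the arc is real, Arias-Castro, Donoho and Huo [1] test

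$$\mathbf H_0:\ X_i\overset{\text{i.i.d.}}{\sim}\mathrm{Uniform}(0,1)^2$$

against

$$\mathbf H_1(\alpha,\beta,S,\tau):\ X_i\overset{\text{i.i.d.}}{\sim}(1-\varepsilon_n)\,\mathrm{Uniform}(0,1)^2+\varepsilon_n\,\mathrm{Uniform}(\mathrm{graph}(f)).$$

Here $\varepsilon_n>\tau n^{-\alpha/(1+\alpha)}$, and the uniform law on the graph is normalized arc length. The unknown $f$ belongs to $\text{Hölder}(\alpha,\beta,S)$, the class of differentiable functions $f:[0,1]\to[0,1]$ with

$$|f'(x)|\le S,\qquad |f'(x)-f'(y)|\le\alpha\beta|x-y|^{\alpha-1}.$$

The slope bound $S>1$ is known, while $\alpha\in(1,2]$ and $\beta>0$ are not.

### 1.1. *The significant-runs theorem*

The test of [1] counts the points in many thin strips and looks for a long chain of well-filled strips. Theorem 3.1 of that paper says that one choice of thresholds makes both error probabilities vanish, for every $(\alpha,\beta)$, once $\tau$ exceeds a constant $T_*(\alpha,\beta,S)$. By a separate result [2], the rate $n^{-\alpha/(1+\alpha)}$ cannot be improved.

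The proof in [1] uses three geometric lemmas and a chain of implicitly defined constants. It approximates binomial counts by Poisson counts, and it appeals to negative correlation under $\mathbf H_0$. Under $\mathbf H_1$ it invokes the Erdős–Rényi law, which is stated for independent trials, although the strip counts are dependent.

### 1.2. *A shorter route*

We prove the same theorem, for the same test, with three simplifications.

1. One conditioning inequality, (4.1), disposes of all dependence under both hypotheses. No limit theorem, correlation inequality or Poisson approximation is needed.
2. One estimate, (A.1), replaces the three geometric lemmas. In suitable coordinates it gives both the covering of the curve and the chaining of the strips.
3. The thresholds are explicit from the start, and two one-line Poisson tail bounds justify them.

Beyond calculus, we use only Stirling's bound and the independence of Poisson counts in disjoint sets.

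### 1.3. *Contents*

Section 2 sets up the strips, and Section 3 states the test and the theorem. Section 4 passes to a Poisson sample size. Sections 5 and 6 bound the two errors. Section 7 treats variations and credits earlier work. The covering lemma is proved in the Appendix.

## 2. Strips and good continuation in lattice coordinates

Put $J=\lceil\log_2n\rceil$, so that $n\le2^J<2n$. At each level $j\in\{0,\dots,J\}$, set

$$w=2^{-j},\qquad\delta=2^{j-J-1},$$

and introduce coordinates $(u,v)$ by $x=(u+\tfrac12)w$ and $y=\delta v$. The *strips* of level $j$ are the sets

$$R(j,k,a,b)=\bigl\{-\tfrac12\le u-k<\tfrac12,\ \ |v-a-b(u-k)|\le2\bigr\},\tag{2.1}$$

indexed by the integers $0\le k<1/w$, $0\le a<1/\delta$ and $|b|\le Sw/\delta$. They are the vertices of a directed graph $\mathcal G(j)$. An edge, called a *good continuation*, leads from $(k,a,b)$ to $(k+1,a',b')$ whenever

$$|a'-a-b|\le4,\qquad|b'-b|\le4.\tag{2.2}$$

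These are the strips and edges of [1]. In the notation used there, $t=4\delta$, $\delta_1=\delta$, $\delta_2=\delta/w$ and $(\ell_1,\ell_2)=(a,b)$.

Three facts can be read from the definitions.

- Each strip has area $4w\delta=2^{1-J}\le2/n$ in the original coordinates.
- At most 81 edges leave a strip. The strips along a path are disjoint, since they have different values of $k$.
- Level $j$ has at most $(w\delta)^{-1}(2Sw/\delta+1)\le32Sn^24^{-j}+4n$ strips. There are $J+1\le n$ levels, hence at most $47Sn^2$ strips in all.

At a fine enough level, some path follows the curve from end to end.

**Lemma 2.1.** *Let $f\in\text{Hölder}(\alpha,\beta,S)$, and let $j$ be a level with $8\beta nw^{1+\alpha}\le1$. Then $\mathcal G(j)$ has a path $R_0,\dots,R_{1/w-1}$ in which each $R_k$ contains the graph of $f$ over $[kw,(k+1)w)$.*

The proof is in the Appendix.

## 3. The significant-runs test

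Given thresholds $N^*$ and $L_n^*$, the test of [1] proceeds as follows.

1. *Counts.* Call a strip *significant* if it contains more than $N^*$ data points.
2. *Runs.* Call a path *significant* if all its strips are. Let $L_n^{\max}$ be the largest number of strips on a significant path in any $\mathcal G(j)$.
3. *Decision.* Reject $\mathbf H_0$ if $L_n^{\max}>L_n^*$, and accept it otherwise.

**Theorem 3.1.** *Take $N^*=8$ and $L_n^*=\log_2n$. For $\alpha\in(1,2]$ and $\beta>0$, put*

$$T_*(\alpha,\beta,S)=32\,(8\beta)^{1/(1+\alpha)}\sqrt{1+S^2}.$$

*Then for every $\tau>T_*$,*

$$P\{\text{reject}\mid\mathbf H_1(\alpha,\beta,S,\tau)\}\to1\qquad\text{as }n\to\infty,$$

*uniformly over the $f$ and $\varepsilon_n$ allowed by the alternative. Moreover,*

$$P\{\text{reject}\mid\mathbf H_0\}\le eS/\sqrt n\to0.$$

The thresholds depend on neither $\alpha$ nor $\beta$, so this gives Theorem 3.1 of [1] in full.

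Throughout the proof we write $L=\lfloor\log_2n\rfloor+1$. The test rejects exactly when some path of $L$ strips is significant, and

$$n<2^L\le2n.$$

## 4. Thresholds in a Poisson sample

### 4.1. *Removing dependence*

Fix $n$, and with it the strips and thresholds. Let $X_1,X_2,\dots$ be i.i.d. with law $\nu$, under either hypothesis, and let $K$ be an independent Poisson variable with mean $n$. Write $\tilde P$ for probabilities when the test is applied to $X_1,\dots,X_K$.

Under $\tilde P$, the counts in disjoint strips $R$ are independent Poisson variables with means $n\nu(R)$ (see [7]). Conditioning on $K=n$ gives back the original model. Stirling's bound $n!\le e\sqrt n\,(n/e)^n$ says that $K=n$ has probability at least $1/(e\sqrt n)$. Hence, for any event $A$ determined by the sample,

$$P(A)=\tilde P(A\mid K=n)\le e\sqrt n\;\tilde P(A).\tag{4.1}$$

### 4.2. *A single strip*

Let $Z$ be Poisson with mean $\mu$. By Markov's inequality,

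$$P\{Z>8\}\le E\binom Z9=\frac{\mu^9}{9!}\le\frac1{8\cdot81}\qquad\text{if }\mu\le2,\tag{4.2}$$

$$P\{Z\le8\}\le E\,2^{8-Z}=2^8e^{-\mu/2}\le\frac18\qquad\text{if }\mu\ge16.\tag{4.3}$$

For the numerical values, note that $9!/2^9>708$ and $(e/2)^8>11$.

## 5. Behavior under $\mathbf H_1$

Put $M=(8\beta n)^{1/(1+\alpha)}$, and take $n$ large enough that $1\le M\le n$. Then $j=\lceil\log_2M\rceil$ is one of the levels, and $m=1/w=2^j$ satisfies $M\le m<2M$. Since $m\ge M$, Lemma 2.1 provides a path $R_0,\dots,R_{m-1}$ along the curve.

Each $R_k$ contains an arc of length at least $w$, and the whole curve has length at most $\sqrt{1+S^2}$. Therefore

$$n\nu(R_k)\ge\frac{n\varepsilon_nw}{\sqrt{1+S^2}}\ge\frac{\tau n^{1/(1+\alpha)}}{2M\sqrt{1+S^2}}=\frac{16\tau}{T_*}\ge16.\tag{5.1}$$

By (4.3), under $\tilde P$ these strips are significant independently, each with probability at least $7/8>2^{-1/4}$.

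Cut from the path $\lfloor m/L\rfloor$ disjoint blocks of $L$ consecutive strips. The blocks are independent, and each is a significant path with probability at least $2^{-L/4}\ge(2n)^{-1/4}$. If the test accepts, none of them is significant. So (4.1) gives

$$P\{\text{accept}\mid\mathbf H_1\}\le e\sqrt n\,\exp\bigl(-\lfloor m/L\rfloor\,(2n)^{-1/4}\bigr).$$

We have $m\ge(8\beta n)^{1/3}$ and $L\le\log_2(2n)$, so $\lfloor m/L\rfloor(2n)^{-1/4}$ grows at least like $n^{1/12}/\log n$. The bound thus tends to zero, and it involves neither $f$ nor $\varepsilon_n$.

## 6. Behavior under $\mathbf H_0$

Over all levels, there are at most $47Sn^2\cdot81^{L-1}\le Sn^2\,81^L$ paths of $L$ strips. The strips on such a path are disjoint, and each has $n\nu(R)\le2$. By (4.2), the path is significant with $\tilde P$-probability at most $(8\cdot81)^{-L}$. Summing over paths and using (4.1) and $8^L>n^3$, we get

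$$P\{\text{reject}\mid\mathbf H_0\}\le e\sqrt n\cdot Sn^2\,8^{-L}\le eS/\sqrt n.$$

This completes the proof of Theorem 3.1. $\square$

## 7. Discussion

### 7.1. *Variations*

Neither of the following remarks is needed for the theorem.

- *Other thresholds.* For any $p_0\in(0,1)$, the recipe in [1] takes $L_n^*=3\log_{1/p_0}n$ and an $N^*$ with $P\{\mathrm{Poisson}(2)>N^*\}\le p_0/162$. Our thresholds are an instance with $p_0=1/8$, and the proof covers the whole family. With $L=\lfloor L_n^*\rfloor+1$, Section 6 gives the bound $e\sqrt n\cdot Sn^2p_0^L\le eS/\sqrt n$. In Section 5, replace 16 by a $\mu$ with $P\{\mathrm{Poisson}(\mu)>N^*\}\ge p_0^{1/12}$, and replace the factor 32 in $T_*$ by $2\mu$. A block is then significant with probability at least $p_0^{1/12}n^{-1/4}$, and the rest is unchanged.

- *Nonuniform sampling.* Section 5 uses $\nu$ only through (5.1). The background under $\mathbf H_1$ may therefore have any law. The law on the curve may have any density at least $c>0$ with respect to normalized arc length, provided $T_*$ is replaced by $T_*/c$.

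### 7.2. *Relation to earlier work*

The closest work is [1] itself. The strips, the test, the idea of covering the curve by rounded tangents and the union bound over paths all come from there. As observed in [3], chaining rounded Taylor polynomials goes back to Kolmogorov and Tikhomirov [8].

The probabilistic tools are also classical. Inequality (4.1) is a standard device for balls and bins [9, Chapter 5], and disjoint blocks are the usual route to the lower bound in the Erdős–Rényi law [6]. Our contribution is to arrange the proof so that these elementary steps suffice.

Later papers aim at greater generality or precision. Arias-Castro, Efros and Levi [3] extend the test to surfaces in higher dimensions. Arias-Castro and Grimmett [4] use percolation theory and the Erdős–Rényi law to study related tests on lattices with independent observations. Chen and Huo [5] find the limit law of the longest run in a Bernoulli net of fixed height. Ni, Cao and Huo [10] treat growing nets with percolation and Chen–Stein methods, and report a smaller detection constant than that of [1].

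The theorem in [1] asserts only that some $T_*$ exists. Our value has the same dependence on $\beta$ and $S$ as the one used in its proof. We chose the numerical factor for ease of checking, and we do not claim to match the factors in [1] or [10].

## APPENDIX

**Proof of Lemma 2.1.** In the coordinates $(u,v)$, the curve is the graph of

$$g(u)=f\bigl((u+\tfrac12)w\bigr)/\delta,\qquad-\tfrac12\le u\le\tfrac1w-\tfrac12.$$

We have $0\le g\le1/\delta$ and $|g'|\le Sw/\delta$. So for each $k$ there is a strip $R_k=R(j,k,a_k,b_k)$ with $|a_k-g(k)|\le1$ and $|b_k-g'(k)|\le1$.

Let $u$ be in the domain of $g$, with $|u-k|\le1$. Since $\alpha\le2$ and $1/\delta=2^{J+1}w\le4nw$, the Hölder condition gives

$$|g'(u)-g'(k)|\le\alpha\beta w^\alpha/\delta\le8\beta nw^{1+\alpha}\le1.$$

Hence, by the mean value theorem,

$$|g'(u)-b_k|\le2,\qquad|g(u)-a_k-b_k(u-k)|\le1+2|u-k|.\tag{A.1}$$

For $|u-k|\le\frac12$ the last bound is at most 2, so by (2.1) the strip $R_k$ contains its piece of the graph. For $k+1<1/w$, taking $u=k+1$ in (A.1) gives

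$$|a_{k+1}-a_k-b_k|\le1+3,\qquad|b_{k+1}-b_k|\le1+2,$$

so by (2.2) an edge leads from $R_k$ to $R_{k+1}$. $\square$
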